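\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{Main}}
\newtheorem*{schthm}{Theorem \ref{Global}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{A note on covers and cardinal preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Call a nontrivial elementary embedding \(j : V\to M\) into an inner model
\textit{cardinal preserving} if every cardinal of \(M\) is a cardinal of \(V\).
Building on work of Caicedo and Woodin \cite{Caicedo}, Goldberg \cite{Note} proved that such an
embedding yields a model with a strongly compact cardinal.
We give a short proof of his theorem that uses only textbook facts.

\begin{mainthm}
Let \(j : V\to M\) be cardinal preserving, with critical point \(\kappa\).
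For every \(n\geq 1\), the cardinal \(j^n(\kappa)\) is inaccessible and
\(\kappa\) is strongly compact in \(V_{j^n(\kappa)}\).
Hence \textnormal{ZFC} is consistent with the existence of a strongly compact cardinal.
\end{mainthm}

The second theorem of \cite{Note} comes from the same argument.

\begin{schthm}[SCH]
If \(j : V\to M\) is cardinal preserving, then \(M\) and \(V\) have the same cofinality
function and the same continuum function.
\end{schthm}

Goldberg first obtains partial strong compactness from theorems of Ketonen and Prikry, so that
Solovay's theorem on SCH applies. He then computes the tightness function of \(j\) and the
cofinalities of \(M\), using a formula of Ketonen and two derived ultrapowers with their factor
embeddings. We keep his plan of computing tightness at successors of cardinals of countable
cofinality. What is new is that one observation about order types, Lemma~\ref{Cofinality},
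replaces Ketonen's formula and both ultrapowers. The case of Solovay's theorem that we need is
proved directly from \(j\) by the pigeonhole principle. Strong compactness then comes last and is
read off from the covers, so the theorems of Ketonen and Prikry are not needed either.

\section{The proofs}
Fix an elementary embedding \(j : V\to M\) with critical point \(\kappa\).
Write \(\kappa_n = j^n(\kappa)\) and \(\lambda = \sup_{n<\omega}\kappa_n\).
Notions without a superscript are computed in \(V\).
Recall that \(\kappa\) is inaccessible, and that \(j(x) = j\circ x\) for every function \(x\)
with domain \(\omega\).

\begin{defn}[\cite{Note}]
A \textit{cover} for a set \(X\) is a set \(A\in M\) with \(j[X]\subseteq A\).
The \textit{tightness} \(t(X)\) is the least \(M\)-cardinality of a cover for \(X\).
\end{defn}

Clearly \(\rho\leq t(\rho)\leq j(\rho)\) for every cardinal \(\rho\).
If \(f\) maps \(Y\) onto \(X\) and \(A\) is a cover for \(Y\), then \(j(f)[A]\) is a cover for \(X\).
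Thus \(|X|\leq |Y|\) implies \(t(X)\leq t(Y)\).

For regular \(\rho\), the next lemma follows from Ketonen's formula
\(t(\rho) = \cf^M(\sup j[\rho])\) (see \cite{Ketonen,Note}).
The point is that a direct proof works for singular \(\rho\) too.

\begin{lma}\label{Cofinality}
For every infinite cardinal \(\rho\):
\begin{enumerate}
\item[\textnormal{(1)}] \(\cf(t(\rho)) = \cf(\rho)\). In particular, \(t(\rho) < t(\rho^+)\).
\item[\textnormal{(2)}] \(\cf^M(t(\rho))\leq t(\cf(\rho))\).
\end{enumerate}
\end{lma}
\begin{proof}
Let \(\theta = t(\rho)\). Choose a cover \(A\) for \(\rho\) and a bijection \(e : A\to\theta\) in \(M\).
Define an injection \(h : \rho\to\theta\) by \(h(\xi) = e(j(\xi))\).
For \(\beta<\theta\), the set \(e^{-1}[\beta]\) is a cover for \(h^{-1}[\beta]\) of
\(M\)-cardinality less than \(t(\rho)\), so \(|h^{-1}[\beta]|<\rho\).
Thus \(h[\rho]\) has size \(\rho\) but has fewer than \(\rho\) elements below each \(\beta<\theta\).
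It is therefore cofinal in \(\theta\) and of order type \(\rho\), so \(\cf(\theta) = \cf(\rho)\).
The ordinals \(t(\rho)\leq t(\rho^+)\) are distinct because their cofinalities are.

For (2), choose \(Y\subseteq\rho\) of size \(\cf(\rho)\) with \(h[Y]\) cofinal in \(\theta\), and a
cover \(B\) for \(Y\) with \(|B|^M = t(\cf(\rho))\).
Then \(e[A\cap B]\) belongs to \(M\) and contains \(h[Y]\), so \(\cf^M(\theta)\leq |B|^M\).
\end{proof}

It is not known to us whether cardinal preserving embeddings can be refuted in ZFC; see
\cite{GoldbergThei} for this question and related results.
As in \cite{Note}, we work under a local hypothesis, which holds for every \(I_2\)-embedding:
\begin{equation}\tag{\(*\)}
\text{\(M\) and \(V\) have the same cardinals below \(\lambda\).}
\end{equation}
Under \((*)\), induction on \(n\) shows that each \(\kappa_n\) is a limit cardinal.
So if \(\rho<\lambda\) is an infinite cardinal, then \(\rho^{+\omega}\), \(j(\rho)\), and \(t(\rho)\)
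are cardinals below \(\lambda\), and \(j(\rho^+) = j(\rho)^+\).

The discontinuity of \(j\) used in the next proof was observed by Caicedo \cite{Caicedo}.
The counting goes back to Solovay \cite{Solovay}, and we arrange it in the manner of
Viale's covering property \cite{Viale}.

\begin{lma}\label{Counting}
Assume \((*)\). Then \(\eta^\omega\leq\eta^+\) for every cardinal \(\eta\) with \(\kappa\leq\eta<\lambda\).
\end{lma}
\begin{proof}
We argue by induction on \(\eta\). The induction hypothesis and the inaccessibility of \(\kappa\)
give \(|\nu|^\omega\leq\eta\) for all \(\nu<\eta\).
If \(\cf(\eta)>\omega\), then every function \(\omega\to\eta\) is bounded, so \(\eta^\omega = \eta\).

Suppose \(\cf(\eta) = \omega\), so that \(j(\eta) = \sup j[\eta]\).
If \(\kappa_n\leq\eta<\kappa_{n+1}\), then \(j(\eta)\geq\kappa_{n+1}>\eta\).
Hence \(j(\eta^+) = j(\eta)^+\) is a regular cardinal above \(\eta^+\), and so
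\(\gamma = \sup j[\eta^+]\) is less than \(j(\eta^+)\).

Fix a sequence \(F = \langle f_\alpha : \alpha<\eta^+\rangle\) of injections
\(f_\alpha : \alpha\to\eta\), and let \(g = j(F)(\gamma)\), which maps \(\gamma\) into \(j(\eta)\).
For each \(\xi<\eta^+\) there is \(\nu<\eta\) with \(g(j(\xi))<j(\nu)\).
A single \(\nu\) works for all \(\xi\) in some set \(X\subseteq\eta^+\) of size \(\eta^+\).
For any \(x : \omega\to X\), the range of \(j(x)\) is contained in \(g^{-1}[j(\nu)]\).
By elementarity, the range of \(x\) is contained in \(f_\alpha^{-1}[\nu]\) for some \(\alpha<\eta^+\).
Each of these \(\eta^+\) sets has size at most \(|\nu|\), so
\[\eta^\omega\leq |X|^\omega\leq \eta^+\cdot|\nu|^\omega = \eta^+.\qedhere\]
\end{proof}

\begin{lma}\label{Tight}
Assume \((*)\). Then \(t(\rho) = \rho\) for every cardinal \(\rho<\lambda\).
\end{lma}
\begin{proof}
We may assume \(\rho\geq\kappa\), since otherwise \(j(\rho) = \rho\).
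Let \(\mu = \rho^{+\omega}\) and \(\eta = t(\mu)\), and let \(A\) be a cover for \(\mu\) with
\(|A|^M = \eta\). Then \(({}^\omega A)^M\) is a cover for \({}^\omega\mu\), and
\(\mu^+\leq\mu^\omega\) by K\"onig's theorem. Hence \(t(\mu^+)\leq(\eta^\omega)^M\).
Since \(t(\mu^+)\) is a cardinal, Lemmas \ref{Cofinality}(1) and \ref{Counting} give
\[\eta < t(\mu^+)\leq |(\eta^\omega)^M|\leq\eta^\omega\leq\eta^+.\]
So \(t(\mu^+) = \eta^+\). Taking cofinalities, \(\mu^+ = \eta^+\); that is, \(t(\mu) = \mu\).

Now \(\rho\leq t(\rho)<t(\rho^+)\leq t(\mu) = \rho^{+\omega}\), so \(t(\rho) = \rho^{+n}\) for some
\(n<\omega\). Since \(\cf(t(\rho))\leq\rho\), we must have \(n = 0\).
\end{proof}

Everything else follows from these covers. The injection in the next proof is the one used in
\cite{Note}, where it is traced to Caicedo and Woodin.

\begin{prp}\label{Local}
Assume \((*)\). Then \(\cf^M(\alpha) = \cf(\alpha)\) for all \(\alpha\leq\lambda\), every \(\kappa_n\)
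is inaccessible, and \((2^\rho)^M = 2^\rho\) for all cardinals \(\rho<\lambda\).
\end{prp}
\begin{proof}
Let \(\alpha<\lambda\) be a limit ordinal and let \(\theta = \cf^M(\alpha)\), a cardinal by \((*)\).
By Lemmas \ref{Cofinality}(2) and \ref{Tight},
\[\theta = \cf^M(t(\theta))\leq t(\cf(\theta)) = \cf(\theta).\]
So \(\theta\) is regular and \(\cf(\alpha) = \theta\).
As for \(\lambda\), the cofinal sequence
\(\langle\kappa_{n+1}\rangle_{n<\omega} = j(\langle\kappa_n\rangle_{n<\omega})\) belongs to \(M\).

Let \(\rho<\lambda\) be a cardinal and let \(A\) be a cover for \(\rho\) with \(|A|^M = \rho\).
The map \(X\mapsto j(X)\cap A\) injects \(P(\rho)\) into \(P^M(A)\), and \(|P^M(A)|\leq 2^\rho\).
Hence \(2^\rho = |(2^\rho)^M|\).

If \(\kappa_n\) is inaccessible, then \(\kappa_{n+1}\) is inaccessible in \(M\), and by the previous
two paragraphs it is regular and a strong limit in \(V\).
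So every \(\kappa_n\) is inaccessible. It follows that for \(\rho<\lambda\), the ordinal
\((2^\rho)^M\) lies below \(\lambda\). It is therefore a cardinal, and equals \(2^\rho\).
\end{proof}

\begin{thm}\label{Main}
Suppose \(j\) is cardinal preserving, or merely that \((*)\) holds.
Then for every \(n\geq 1\), \(\kappa_n\) is inaccessible and \(V_{\kappa_n}\) is a model of
\textnormal{ZFC} in which \(\kappa\) is strongly compact.
\end{thm}
\begin{proof}
By Proposition~\ref{Local}, \(\kappa_n\) is inaccessible. It therefore suffices to show, by
induction on \(n\geq 0\), that whenever \(|X|<\kappa_n\) there is a \(\kappa\)-complete fine
ultrafilter on \(P_\kappa(X)\). (If \(X\in V_{\kappa_n}\), any such ultrafilter belongs to
\(V_{\kappa_n}\).) For \(n = 0\), take the principal ultrafilter at \(X\).

Suppose the statement holds for \(n\), and let \(|X|<\kappa_{n+1}\).
By Lemma~\ref{Tight}, \(X\) has a cover \(A\subseteq j(X)\) with \(|A|^M<\kappa_{n+1}\).
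Let \(S = (P_{j(\kappa)}(A))^M\), a subset of \(j(P_\kappa(X))\).
Applying \(j\) to the induction hypothesis, we obtain \(W\in M\) which in \(M\) is a
\(j(\kappa)\)-complete fine ultrafilter on \(S\). Then
\[U = \{Y\subseteq P_\kappa(X) : j(Y)\cap S\in W\}\]
is an ultrafilter. It is fine because \(j[X]\subseteq A\).
It is \(\kappa\)-complete because for \(\beta<\kappa\), the sequence
\(\langle j(Y_i)\rangle_{i<\beta} = j(\langle Y_i\rangle_{i<\beta})\) belongs to \(M\) and has
intersection \(j(\bigcap_{i<\beta}Y_i)\).
\end{proof}

Under SCH, the bound \(\lambda\) can be dropped.

\begin{thm}[SCH]\label{Global}
If \(j : V\to M\) is cardinal preserving, then \(M\) and \(V\) have the same cofinality
function and the same continuum function.
\end{thm}
\begin{proof}
SCH gives \(\eta^\omega = \eta^+\) for every cardinal \(\eta>2^\omega\) of countable cofinality.
So the induction in Lemma~\ref{Counting} continues through all cardinals \(\eta\geq\kappa\).
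Since every \(M\)-cardinal is a cardinal, the proof of Lemma~\ref{Tight} now gives
\(t(\rho) = \rho\) for all cardinals \(\rho\).
The first two paragraphs of the proof of Proposition~\ref{Local} then show that
\(\cf^M(\alpha) = \cf(\alpha)\) for all \(\alpha\), and that
\(2^\rho = |(2^\rho)^M| = (2^\rho)^M\) for all \(\rho\).
\end{proof}

\end{document}
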